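\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{abs}{\par\noindent\textbf{Abstract.}\enspace\ignorespaces}{\par}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Cseq}{\mathcal C}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\Cplus}{\mathcal C_{+}^{\mathrm c}}
\newcommand{\Cbi}{\mathcal C_{\leftrightarrow}^{\mathrm c}}
\newcommand{\SQS}{\operatorname{SQS}^{\pm}(\T)}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\pack}[1]{[\![#1]\!]}

\begin{document}

\title{A direct proof of the characterizations of continuous preservers
of Carleson interpolating sequences}
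\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abs}
J.~Wu proved that a continuous self-map of the unit disk preserves Carleson
interpolating sequences in both directions exactly when it is a uniform
homeomorphism for the pseudohyperbolic metric with strongly quasisymmetric
boundary values. Wu also characterized preservation in one direction by a
weighted transport of Carleson measures. We give a short proof of both
theorems. Beyond elementary analysis and the geometry of the disk, it uses
only Carleson's interpolation theorem and invariance of domain. A selection
of points replaces the approximation of measures, and a packing condition for
boundary arcs replaces the reduction to quasiconformal mappings. The theorem
of Astala--Zinsmeister and Gonz\'alez--Nicolau, on which the original proof
rests, becomes a corollary.
\end{abs}

\section{Introduction}

Let $\D$ be the unit disk, $\T$ its boundary, and
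$\rho(z,w)=|z-w|/|1-\overline zw|$ the pseudohyperbolic metric. We write
$\Cseq$ for the class of \emph{Carleson sequences}, that is, interpolating
sequences for $H^\infty(\D)$. Sequences may be finite, and repeated terms are
counted. Carleson's theorem \cite{Carleson}, in the form given in
\cite[Chapter~VII]{Garnett}, says that $\Lambda=(\lambda_j)$ belongs to
$\Cseq$ if and only if it is \emph{separated}, meaning
$\inf_{j\ne k}\rho(\lambda_j,\lambda_k)>0$, and
\[
 \mu_\Lambda=\sum_j(1-|\lambda_j|^2)\delta_{\lambda_j}
\]
is a Carleson measure.

A quasiconformal self-map of the disk preserves $\Cseq$ precisely when its
boundary map is strongly quasisymmetric. Sufficiency is due to Astala and
Zinsmeister \cite{AZ}, and necessity to Gonz\'alez and Nicolau \cite{GN}.
M\"uller \cite{Muller} studied arbitrary bijections of the disk that preserve
Carleson norms up to constants. Wu \cite{Wu} recently settled the problem for
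continuous maps.

To state Wu's results, let $\Cplus$ consist of the continuous maps
$\Phi:\D\to\D$ for which $\Lambda\in\Cseq$ implies $\Phi(\Lambda)\in\Cseq$.
Let $\Cbi$ consist of those for which the two statements are equivalent. Put
\[
 q_\Phi(z)=\frac{1-|\Phi(z)|^2}{1-|z|^2},\qquad
 T_\Phi\mu=\Phi_*(q_\Phi\mu),
\]
so that $T_\Phi\mu_\Lambda=\mu_{\Phi(\Lambda)}$. A homeomorphism $\Phi$ of
$\D$ is \emph{$\rho$-uniform} if $\Phi$ and $\Phi^{-1}$ are uniformly
continuous for $\rho$. The main theorem of \cite{Wu}, Theorem~2.19 there, is
\[
 \Phi\in\Cbi\quad\Longleftrightarrow\quad
 \Phi\text{ is a $\rho$-uniform homeomorphism and }h_\Phi\in\SQS,
\]
where $h_\Phi$ is the boundary map and $\SQS$ is the class of strongly
quasisymmetric circle homeomorphisms of either orientation. It is preceded by
a description of $\Cplus$ in terms of $T_\Phi$ \cite[Theorem~2.8]{Wu}. We
reprove these results as Theorems~\ref{thm:main} and~\ref{thm:one}.

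In \cite{Wu}, the description of $\Cplus$ is obtained from a uniform estimate
for sequences, Garnett's discretization of Carleson measures, and a passage
to vague limits. The main theorem is then reduced to \cite{AZ,GN}. That
reduction uses the boundary extension and boundary rigidity theorems for
quasi-isometries, the Beurling--Ahlfors extension, Mori's theorem, a kernel
criterion from \cite{WuFrames}, and the group property of $\SQS$.

We use none of these. If $T_\Phi$ is unbounded, we select one point from each
block of a suitable partition of the disk, and obtain a Carleson sequence
that $\Phi$ fails to preserve. If $\Phi$ is $\rho$-uniform, a single H\"older
estimate shows that $\Phi$ sends the point above an arc $I$ to a point above
$h_\Phi(I)$. The problem then concerns only the packing of arcs, and two
short arguments on the circle give the cycle
\begin{equation}\label{eq:cycle}
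 \Phi\in\Cplus\ \Longrightarrow\ h_\Phi\in\SQS\ \Longrightarrow\
 \Phi^{-1}\in\Cplus\ \Longrightarrow\ h_\Phi^{-1}\in\SQS\ \Longrightarrow\
 \Phi\in\Cplus.
\end{equation}

The individual tools have clear antecedents, although we prove each of them
in the form needed. Lemma~\ref{lem:top} and the summation that opens the
proof of Theorem~\ref{thm:one} follow \cite{Wu}. The count in
Lemma~\ref{lem:select} adapts an argument of Jones \cite[Lemma~2.1]{Jones},
given in dyadic form in \cite[Section~4]{Muller}, and is close in spirit to
Garnett's discretization. The boundary extension of uniform homeomorphisms
goes back to Efremovich and Tikhomirova \cite{ET}. We obtain it by the
chaining method of Hardy and Littlewood, and Lemma~\ref{lem:over} is the
analogue of a standard distortion estimate for quasiconformal maps. The link
between $A_\infty$ and Carleson packing in Lemma~\ref{lem:arcs} is well known
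for dyadic families; see \cite[Lemma~2.5]{Hanninen}. Our proof of it uses
Calder\'on--Zygmund generations and the construction of disjoint subsets from
the smallest arc upward, as in \cite[Lemma~6.3]{LN}. The contribution of this
paper is the direct route through these ideas.

Section~\ref{sec:preservers} contains the proofs of both characterizations.
Section~\ref{sec:defects} deduces Wu's criterion for comparable boundary
defects. We do not revisit the factorization and regularity results of
\cite{Wu}.

We end with notation. Put $\delta(z)=1-|z|$, and let $|E|$ be the normalized
Lebesgue measure of $E\subset\T$. Arcs have positive length and are closed
unless stated otherwise. The circle counts as an arc, cut at an arbitrary
point when endpoints are needed. The arc $cI$ is concentric with $I$ and has
length $\min\{c|I|,1\}$. Carleson boxes and norms are
\[
 S(I)=\{r\zeta:\zeta\in I,\ 0<1-r\le|I|\},\qquad
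 \|\mu\|_{\CM}=\sup_I\frac{\mu(S(I))}{|I|}.
\]
In particular $S(\T)=\D$. We call $T_\Phi$ \emph{bounded} if
$\|T_\Phi\mu\|_{\CM}\le C\|\mu\|_{\CM}$ for all positive Carleson measures
$\mu$, with $C$ independent of $\mu$. A circle homeomorphism $h$, of either
orientation, belongs to $\SQS$ if there are $A\ge1$ and $\alpha>0$ with
\begin{equation}\label{eq:sqs}
 \frac{|h(E)|}{|h(I)|}\le A\left(\frac{|E|}{|I|}\right)^\alpha
 \qquad\text{for all arcs $I$ and Borel sets $E\subset I$.}
\end{equation}
This agrees with the definition in \cite{Wu}, since complex conjugation
preserves lengths. Constants in $\lesssim$ and $\asymp$ may depend on the map,
but not on points, arcs, or sequences.

\section{Continuous preservers of Carleson sequences}
\label{sec:preservers}

The inequality $|1-\overline zw|\le2\delta(z)+|z-w|$ has two consequences that
we use repeatedly:
\begin{align}
 |z-w|\ge\tfrac12\delta(z)&\quad\Longrightarrow\quad\rho(z,w)\ge\tfrac15,
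 \label{eq:far}\\
 \rho(z,w)\le r<1&\quad\Longrightarrow\quad|z-w|\le\frac{2r}{1-r}\,\delta(z).
 \label{eq:near}
\end{align}

\subsection{Weighted transport and preservation in one direction}

\begin{lem}\label{lem:top}
If $\Phi\in\Cplus$, then $\Phi$ is a homeomorphism of $\D$ onto itself, and
$\Phi^{-1}$ is uniformly continuous for $\rho$.
\end{lem}

\begin{proof}
Two distinct points form a Carleson sequence, so $\Phi$ is injective. If
$\delta(z_{n+1})\le\delta(z_n)/2$ for all $n$, then $(z_n)\in\Cseq$. Indeed,
it is separated by \eqref{eq:far}, and summing a geometric series bounds its
Carleson norm by $4$. Thus every sequence tending to $\T$ has a subsequence
whose image is infinite and separated, hence not contained in a compact
subset of $\D$. So $\Phi$ is proper, and its image is closed in $\D$. By
invariance of domain, a continuous injection of $\D$ into the plane is open.
Hence $\Phi$ is a homeomorphism onto $\D$.

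Suppose that $\rho(z_n,w_n)\ge\varepsilon>0$ while
$\rho(\Phi(z_n),\Phi(w_n))\to0$. Since $\Phi$ is a homeomorphism, neither
$(z_n)$ nor $(w_n)$ can accumulate in $\D$. After passing to a subsequence,
\[
 \max\{\delta(z_{n+1}),\delta(w_{n+1})\}
 \le\tfrac12\min\{\delta(z_n),\delta(w_n)\}.
\]
The sequence $(z_1,w_1,z_2,w_2,\dots)$ is separated by \eqref{eq:far} and has
Carleson norm at most $8$. Its image is not separated, a contradiction.
\end{proof}

For $n\ge0$, let $A_n=\{z:2^{-n-1}<\delta(z)\le2^{-n}\}$. These sets
partition $\D$. The next lemma replaces a Carleson measure by points without
losing much of a prescribed integral on any $A_n$.

\begin{lem}\label{lem:select}
Let $\|\mu\|_{\CM}\le1/2$, put $d\nu=d\mu/(1-|z|^2)$, and let $g\ge0$ be a
bounded Borel function on $\D$. There is a union $\Lambda$ of four disjoint
Carleson sequences such that
\begin{equation}\label{eq:select}
 \sum_{\lambda\in\Lambda\cap A_n}g(\lambda)\ge\frac12\int_{A_n}g\,d\nu
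 \qquad(n\ge0).
\end{equation}
\end{lem}

\begin{proof}
In this proof dyadic arcs are half open. Divide $A_n$ into the $2^n$
\emph{cells} $A_n\cap S(Q)$, where $Q$ is dyadic of length $2^{-n}$, and
number them by increasing argument. On $A_n$ we have
$2^{-n-1}<1-|z|^2\le2^{1-n}$, so each cell has $\nu$-mass at most $1$.

Group consecutive cells of $A_n$ into \emph{blocks}, closing a block as soon
as its $\nu$-mass reaches $1$. Any remaining cells form a last block. Every
block has mass less than $2$, and all but the last have mass at least $1$. In
each block $B$ choose a point $\lambda_B$ with
$2g(\lambda_B)\ge\int_Bg\,d\nu$, which is possible because $\nu(B)<2$. The
sequence $\Lambda$ of chosen points satisfies \eqref{eq:select}.

Let $Q$ be dyadic of length $2^{-m}$, and let $n\ge m$. The blocks of $A_n$
that meet $S(Q)$ are consecutive. All except the two outer ones lie in $S(Q)$
and have mass at least $1$. Therefore
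\[
 \mu_\Lambda(S(Q))
 \le\sum_{n\ge m}2^{1-n}\bigl(2+\nu(A_n\cap S(Q))\bigr)
 \le8|Q|+4\mu(S(Q))\le10|Q|.
\]
Every box $S(I)$ is covered by two dyadic boxes over arcs of length at most
$2|I|$. Hence $\mu_\Lambda$ is a Carleson measure.

Finally, each cell contains at most one point of $\Lambda$. Color the $j$th
cell of $A_n$ by the parities of $n$ and $j$. If $z,w$ lie in different cells
of the same color and $\delta(w)\le\delta(z)$, then $|z-w|\ge\delta(z)/2$,
because a whole annulus or a whole cell separates them. By \eqref{eq:far},
the points of each of the four colors form a separated sequence, and so a
Carleson sequence.
\end{proof}

\begin{thm}\label{thm:one}
A continuous map $\Phi:\D\to\D$ belongs to $\Cplus$ if and only if it is a
homeomorphism of $\D$ onto itself, $\Phi^{-1}$ is uniformly continuous for
$\rho$, and $T_\Phi$ is bounded.
\end{thm}

\begin{proof}
The conditions are sufficient, since uniform continuity of $\Phi^{-1}$ makes
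$\Phi$ preserve separation and $\mu_{\Phi(\Lambda)}=T_\Phi\mu_\Lambda$.

Now let $\Phi\in\Cplus$. By Lemma~\ref{lem:top}, only the boundedness of
$T_\Phi$ remains. If it fails, choose $\mu_k$ with $\|\mu_k\|_{\CM}\le1$ and
$\|T_\Phi\mu_k\|_{\CM}\ge4^k$. Then $\mu=\sum_{k\ge1}2^{-k-1}\mu_k$ satisfies
$\|\mu\|_{\CM}\le1/2$ and $\|T_\Phi\mu\|_{\CM}=\infty$. Let
$d\nu=d\mu/(1-|z|^2)$, and for an arc $J$ put
\[
 g_J(z)=\frac{1-|\Phi(z)|^2}{|J|}\,\mathbf 1_{S(J)}(\Phi(z)).
\]
We have $0\le g_J\le2$, and the integrals
$\int g_J\,d\nu=(T_\Phi\mu)(S(J))/|J|$ are unbounded as $J$ varies. Since
$\nu(A_n)<\infty$, they remain unbounded when finitely many of the $A_n$ are
removed. By monotone convergence, we can inductively choose arcs $J_k$ and
integers $0=n_1<n_2<\cdots$ such that
\[
 \int_{R_k}g_{J_k}\,d\nu\ge k,
 \qquad R_k=\bigcup_{n_k\le n<n_{k+1}}A_n.
\]
Apply Lemma~\ref{lem:select} to $g=\sum_k\mathbf 1_{R_k}g_{J_k}$. The
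resulting sequence $\Lambda$ satisfies
\[
 \frac{\mu_{\Phi(\Lambda)}(S(J_k))}{|J_k|}
 =\sum_{\lambda\in\Lambda}g_{J_k}(\lambda)\ge\frac k2\qquad(k\ge1).
\]
But $\Phi(\Lambda)$ is a union of four Carleson sequences, so
$\mu_{\Phi(\Lambda)}$ is a Carleson measure. This is a contradiction.
\end{proof}

\subsection{Boundary arcs and preservation in both directions}

Let $d=2\operatorname{arctanh}\rho$ be the hyperbolic distance, with line
element $2|dz|/(1-|z|^2)$. Then
\begin{equation}\label{eq:hyp}
 \tfrac12\delta(z)\le e^{-d(0,z)}\le\delta(z),\qquad
 d(z,w)\le\frac{2|z-w|}{\min\{\delta(z),\delta(w)\}},
\end{equation}
the second estimate coming from integration along the segment $[z,w]$. If $F$
is $\rho$-uniform, choose $L\ge1$ so that $F$ and $F^{-1}$ send points at
distance at most $1/L$ to points at distance at most $1$. Subdividing
geodesics gives
\begin{equation}\label{eq:coarse}
 d(F(z),F(w))\le Ld(z,w)+1,\qquad d(z,w)\le Ld(F(z),F(w))+1.
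\end{equation}
These inequalities persist, with the same $L$, if $F$ is inverted or composed
on either side with disk automorphisms.

\begin{lem}\label{lem:holder}
Let $F$ be a homeomorphism of $\D$ satisfying \eqref{eq:coarse} and $F(0)=0$.
Then $F$ extends to a homeomorphism of $\overline\D$, and
\[
 |F(\zeta)-F(w)|\le C_L|\zeta-w|^{1/L}
 \qquad(\zeta\in\T,\ w\in\overline\D),
\]
where $C_L$ depends only on $L$.
\end{lem}

\begin{proof}
All constants here depend only on $L$. From $d(0,z)\le Ld(0,F(z))+1$ and
\eqref{eq:hyp} we get $\delta(F(z))\lesssim\delta(z)^{1/L}$. Together with
\eqref{eq:coarse} and \eqref{eq:near}, this gives
\[
 d(z,w)\le4\quad\Longrightarrow\quad|F(z)-F(w)|\lesssim\delta(z)^{1/L}.
\]
Let $\zeta\in\T$, $0<t\le1/2$, and $w\in\D$ with $|w-\zeta|\le t$. Put
$\eta=w/|w|$ and $w_k=(1-2^{-k}t)\eta$. Then $|\eta-\zeta|\le2t$, and $w$ lies
on some segment $[w_m,w_{m+1}]$ with $m\ge0$. By \eqref{eq:hyp}, consecutive
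points of the chain $(1-t)\zeta,w_0,\dots,w_m,w$ are at hyperbolic distance at
most $4$. Hence
\[
 |F(w)-F((1-t)\zeta)|\lesssim\sum_{k\ge0}(2^{-k}t)^{1/L}\lesssim t^{1/L}.
\]
Thus the oscillation of $F$ on $\{w\in\D:|w-\zeta|\le t\}$ is $O(t^{1/L})$.
This yields a continuous extension to $\overline\D$ and the stated estimate,
which is trivial for $|\zeta-w|>1/2$. The same applies to $F^{-1}$, and the
two extensions are mutually inverse by density.
\end{proof}

We say that $z\in\D$ \emph{lies over} the arc $I$, with constant $C$, if
\[
 \delta(z)\le C|I|\qquad\text{and}\qquad
 |z-\zeta|\le C\delta(z)\quad\text{for all }\zeta\in I.
\]
In that case $\delta(z)\asymp|I|$, with constants depending only on $C$. If
$\zeta_I$ is the midpoint of $I$, then $z_I=(1-|I|)\zeta_I$ lies over $I$ with
constant $5$. Every point of $\D$ has the form $z_I$.

\begin{lem}\label{lem:over}
A $\rho$-uniform homeomorphism $\Phi$ extends to a homeomorphism of
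$\overline\D$. If $h=h_\Phi$ is its boundary map, then $\Phi(z_I)$ lies over
$h(I)$ for every arc $I$, with a constant independent of $I$.
\end{lem}

\begin{proof}
A fixed disk automorphism is bi-Lipschitz on $\overline\D$, so it changes
distances, arc lengths, and $\delta$ by bounded factors. We may therefore
assume $\Phi(0)=0$, and Lemma~\ref{lem:holder} provides the extension.

The involution $\varphi_a(z)=(a-z)/(1-\overline az)$ satisfies
\begin{equation}\label{eq:mobius}
 |\varphi_a(\zeta)-\varphi_a(w)|
 =\frac{(1-|a|^2)|\zeta-w|}{|\zeta-a|\,|1-\overline aw|}
 \qquad(\zeta\in\T,\ w\in\overline\D).
\end{equation}
Put $a=z_I$ and $b=\Phi(a)$. Lemma~\ref{lem:holder} applies to
$\varphi_a\circ\Phi^{-1}\circ\varphi_b$ with an $L$ independent of $I$, and
gives
\begin{equation}\label{eq:key}
 |\varphi_a(\zeta)-\varphi_a(w)|
 \le C_L\,|\varphi_b(h(\zeta))-\varphi_b(\Phi(w))|^{1/L}.
\end{equation}
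We evaluate both sides by \eqref{eq:mobius} in two cases.

First take $\zeta\in I$ and $w=0$. The left side of \eqref{eq:key} is at least
$1/5$. Hence $1\lesssim(1-|b|^2)/|h(\zeta)-b|$, that is,
$|h(\zeta)-b|\lesssim\delta(b)$.

Next let $\zeta=\zeta_I$, and let $w$ be an endpoint of $I$. Then
$|\zeta-w|\ge2|I|$, $|\zeta-a|=|I|$, and $|1-\overline aw|=|w-a|\le5|I|$. The
left side of \eqref{eq:key} is therefore at least $2/5$, and
\[
 1\lesssim\frac{(1-|b|^2)\,|h(\zeta)-h(w)|}{|h(\zeta)-b|\,|h(w)-b|}
 \le\frac{4\pi|h(I)|}{\delta(b)}.\qedhere
\]
\end{proof}

For a countable indexed family of arcs $\cI=(I_j)$, define its
\emph{packing constant} by
\[
 \pack{\cI}=\sup_J\frac1{|J|}\sum_{j:\,I_j\subset J}|I_j|,
\]
where $J$ runs over all arcs.

\begin{lem}\label{lem:dictionary}
Let $\Phi$ be $\rho$-uniform with boundary map $h$. For every family
$\cI=(I_j)$, the sequence $\Lambda=(z_{I_j})$ satisfies
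\[
 \|\mu_\Lambda\|_{\CM}\asymp\pack{\cI},\qquad
 \|\mu_{\Phi(\Lambda)}\|_{\CM}\asymp\pack{h(\cI)}.
\]
\end{lem}

\begin{proof}
Suppose that $z$ lies over $I$ with constant $C$, so that
$1-|z|^2\asymp|I|$. If either $z\in S(J)$ or $I\subset J$, then $z$ and all
points of $I$ are within distance $O(|J|)$ of the midpoint of $J$. Thus, for
some $c$ depending only on $C$,
\[
 z\in S(J)\ \Longrightarrow\ I\subset cJ,\qquad
 I\subset J\ \Longrightarrow\ z\in S(cJ).
\]
Apply this to the pairs $(z_{I_j},I_j)$ and, by Lemma~\ref{lem:over}, to the
pairs $(\Phi(z_{I_j}),h(I_j))$. Summing over $j$ gives both comparisons.
\end{proof}

It remains to relate packing constants to condition \eqref{eq:sqs}.

\begin{lem}\label{lem:arcs}
Let $h$ be a homeomorphism of $\T$.
\begin{enumerate}
\item If there is $K\ge1$ with $\pack{h(\cI)}\le K\pack{\cI}$ for all families
 $\cI$, then $h\in\SQS$.
\item If $h\in\SQS$ and $\pack{h(\cI)}<\infty$, then $\pack{\cI}<\infty$.
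\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix an arc $I$. By outer regularity, it suffices to prove \eqref{eq:sqs}
for nonempty relatively open $E\subset I$. Put $\varepsilon=|E|/|I|$, and
choose $n\ge0$ with $4^{-n-1}<\varepsilon\le4^{-n}$. Among the arcs obtained
from $I$ by repeated bisection, including $I$, let $\cG_k$ consist of the
maximal arcs $J$ with
\[
 |E\cap J|\ge4^k\varepsilon|J|\qquad(0\le k\le n).
\]
Then $\cG_0=\{I\}$, and each arc of $\cG_{k+1}$ lies in an arc of $\cG_k$.
Since $E$ is open in $I$ and $4^k\varepsilon\le1$, each $\cG_k$ covers $E$.

Maximality gives $|E\cap J|\le2\cdot4^k\varepsilon|J|$ for $J\in\cG_k$. The
arcs of $\cG_{k+1}$ inside $J$ therefore have total length at most
$|E\cap J|/(4^{k+1}\varepsilon)\le|J|/2$. Removing them from the interior of
$J$ leaves a set of measure at least $|J|/2$; for $k=n$ we remove nothing.
The sets so obtained, over all $k$ and $J$, are disjoint. Hence
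$\cG=\bigcup_k\cG_k$ satisfies $\pack{\cG}\le2$, and $\pack{h(\cG)}\le2K$.

Put $a_k=\sum_{J\in\cG_k}|h(J)|$ and $s_k=a_k+\dots+a_n$. Testing the last
bound on each $h(J)$ with $J\in\cG_k$, and summing, gives $s_k\le2Ka_k$.
Define $\alpha>0$ by $4^{-\alpha}=1-1/(2K)$. Then
$s_{k+1}=s_k-a_k\le4^{-\alpha}s_k$ for $k<n$, and so
\[
 |h(E)|\le a_n=s_n\le4^{-n\alpha}s_0\le2K(4\varepsilon)^\alpha|h(I)|.
\]

(ii) Let $M=\pack{h(\cI)}$. It suffices to bound the packing constants of
finite subfamilies in terms of $M$. Order such a subfamily so that the arcs
$J_j=h(I_j)$ have nondecreasing lengths. We successively choose disjoint Borel
sets
\[
 F_j\subset J_j,\qquad |F_j|=\frac{|J_j|}{3M}.
\]
The arcs $J_i$ with $i\le j$ that meet $J_j$ lie in $3J_j$, so their total
length is at most $3M|J_j|$. The earlier sets $F_i$ thus occupy at most
$|J_j|-|J_j|/(3M)$ of $J_j$, which leaves room for $F_j$.

The sets $E_j=h^{-1}(F_j)\subset I_j$ are disjoint, and \eqref{eq:sqs} gives
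$|I_j|\le(3AM)^{1/\alpha}|E_j|$. Summing over the $I_j$ contained in a given
arc yields $\pack{\cI}\le(3AM)^{1/\alpha}$.
\end{proof}

\begin{prop}\label{prop:cycle}
For a $\rho$-uniform homeomorphism $\Phi$, the four conditions in
\eqref{eq:cycle} are equivalent.
\end{prop}

\begin{proof}
Write $h=h_\Phi$. Suppose that $\Phi\in\Cplus$. For a family $\cI=(I_j)$ and
$\Lambda=(z_{I_j})$, Lemma~\ref{lem:dictionary} and Theorem~\ref{thm:one} give
\[
 \pack{h(\cI)}\asymp\|T_\Phi\mu_\Lambda\|_{\CM}
 \lesssim\|\mu_\Lambda\|_{\CM}\asymp\pack{\cI}.
\]
By Lemma~\ref{lem:arcs}(i), $h\in\SQS$.

Suppose next that $h\in\SQS$, and let $\Gamma\in\Cseq$. Write
$\Lambda=\Phi^{-1}(\Gamma)$ as $(z_{I_j})$, and put $\cI=(I_j)$. The sequence
$\Lambda$ is separated because $\Phi$ is uniformly continuous. Also
$\pack{h(\cI)}\asymp\|\mu_\Gamma\|_{\CM}<\infty$, so Lemma~\ref{lem:arcs}(ii)
gives $\|\mu_\Lambda\|_{\CM}\asymp\pack{\cI}<\infty$. Thus $\Lambda\in\Cseq$,
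and $\Phi^{-1}\in\Cplus$.

These are the first two implications of \eqref{eq:cycle}. Applied to
$\Phi^{-1}$, whose boundary map is $h^{-1}$, they give the other two.
\end{proof}

We can now prove the main theorem, together with its transport form
\cite[Theorems~2.19 and~2.10]{Wu}.

\begin{thm}\label{thm:main}
Let $\Phi:\D\to\D$ be continuous. The following are equivalent:
\begin{enumerate}
\item $\Phi\in\Cbi$.
\item $\Phi$ is a $\rho$-uniform homeomorphism and $h_\Phi\in\SQS$.
\item $\Phi$ is a $\rho$-uniform homeomorphism, and $T_\Phi$ and
 $T_{\Phi^{-1}}$ are bounded.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:top}, condition (i) means that $\Phi$ is a homeomorphism of
$\D$ and that both $\Phi$ and $\Phi^{-1}$ belong to $\Cplus$. By
Theorem~\ref{thm:one}, this is equivalent to (iii). In particular, each of the
three conditions makes $\Phi$ a $\rho$-uniform homeomorphism. For such a map,
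Proposition~\ref{prop:cycle} shows that (i) and (ii) are equivalent.
\end{proof}

\begin{cor}[Astala--Zinsmeister, Gonz\'alez--Nicolau]\label{cor:qc}
For a quasiconformal homeomorphism $\Phi$ of $\D$, the conditions
$\Phi\in\Cplus$, $\Phi\in\Cbi$, and $h_\Phi\in\SQS$ are equivalent.
\end{cor}

\begin{proof}
By Mori's theorem \cite{Mori}, which is used only here, a $K$-quasiconformal
homeomorphism $F$ of $\D$ fixing $0$ satisfies $|F(z)|\le16|z|^{1/K}$. Applied
to $\varphi_{\Phi(a)}\circ\Phi\circ\varphi_a$ and its inverse for all
$a\in\D$, it shows that $\Phi$ is $\rho$-uniform. Now use
Proposition~\ref{prop:cycle} and Theorem~\ref{thm:main}.
\end{proof}

\section{Comparability of boundary defects}
\label{sec:defects}

Lemma~\ref{lem:over} also gives \cite[Theorem~3.2]{Wu} at once.

\begin{cor}\label{cor:defect}
Let $\Phi:\D\to\D$ be continuous. The following are equivalent:
\begin{enumerate}
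\item $\Phi\in\Cbi$ and $q_\Phi\asymp1$.
\item $\Phi$ is a $\rho$-uniform homeomorphism and $h_\Phi$ is bi-Lipschitz.
\item $\Phi$ is a $\rho$-uniform homeomorphism and $q_\Phi\asymp1$.
\end{enumerate}
\end{cor}

\begin{proof}
For $\rho$-uniform $\Phi$, Lemma~\ref{lem:over} gives
$q_\Phi(z_I)\asymp|h_\Phi(I)|/|I|$. A circle homeomorphism is bi-Lipschitz
exactly when it changes the lengths of all arcs by bounded factors. Since
every point of $\D$ is some $z_I$, conditions (ii) and (iii) are equivalent.
A bi-Lipschitz map satisfies \eqref{eq:sqs} with $\alpha=1$, so
Theorem~\ref{thm:main} shows that these conditions imply (i). The same theorem
shows that (i) implies (iii).
\end{proof}

\end{document}
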